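\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Sharp bounds for unavoidable Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tv}{Tv}
\DeclareMathOperator{\twr}{twr}

\begin{document}

\maketitle

\begin{abstract}
Let $T(d,r)\eqdef(r-1)(d+1)+1$. Bukh, Loh and Nivasch conjectured, and P\'or proved, that every long enough generic point sequence in $\R^d$ has a subsequence of $T(d,r)$ points whose Tverberg partitions are precisely the \emph{colorful} ones. P\'or also showed that one can find $n$ points all of whose $T(d,r)$-term subsequences behave in this way. His proof is an iterated application of Ramsey's theorem.

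We determine how long the sequence has to be in both statements. For the first, $\Theta_d(r)$ points are necessary and sufficient. For the second, with $d\ge2$ and $r\ge3$ fixed, the answer is a tower of height $d+1$ with $\Theta(n)$ on top. This is exactly one exponential more than the known answer for Radon partitions ($r=2$).

The proofs are self-contained. They also give the optimal bound in P\'or's universality theorem for vector sequences.

{\bf Keywords:} Geometric Ramsey function, stepping-up, Tverberg's theorem, unavoidable predicate.
\end{abstract}

\section{Introduction}

A $k$-ary \emph{predicate} on $\R^d$ is a condition on ordered $k$-tuples of points. It \emph{occurs} in a point sequence $P$ if some $k$-term subsequence of $P$ satisfies it, and $P$ is \emph{homogeneous} for it if either all or none of the $k$-term subsequences do. A predicate is \emph{unavoidable} if it occurs in all generic sequences of large enough length. The only genericity we need is \emph{general position}: any $d+1$ or fewer of the points are affinely independent.

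Two numerical questions come with an unavoidable predicate. How many points force one occurrence? And how many force a homogeneous subsequence of length $n$? For convex position of four points in the plane, Erd\H os and Szekeres~\cite{ES} gave the answers $5$ and $2^{\Theta(n)}$. In higher dimensions the answers involve the tower function, defined by $\twr_1(x)\eqdef x$ and $\twr_{k+1}(x)\eqdef2^{\twr_k(x)}$. The basic example is orientation. For $d\ge2$, the number of points needed to force $n$ points all of whose $(d+1)$-tuples have the same orientation is $\twr_d(\Theta(n))$. The upper bound is due to Suk~\cite{suk}, and the lower bound to B\'ar\'any, Matou\v sek and P\'or~\cite{BMP}, who built on~\cite{EMRS}.

This paper answers both questions for the predicates that describe Tverberg partitions.

\subsection{Tverberg partitions}

Write $[n]\eqdef\{1,\ldots,n\}$ and $T(d,r)\eqdef(r-1)(d+1)+1$. Following Bukh, Loh and Nivasch~\cite{BLN}, a \emph{Tverberg type} is a partition $\mathcal I=\{I_1,\ldots,I_r\}$ of $[T(d,r)]$ into $r$ nonempty parts. It is a \emph{Tverberg partition} of the sequence $(p_1,\ldots,p_{T(d,r)})$ in $\R^d$ if the $r$ sets $\conv\{p_i: i\in I_j\}$ have a common point. We denote this predicate by $\tv_{\mathcal I}$. By Tverberg's theorem~\cite{tverberg}, each such sequence has at least one Tverberg partition.

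\begin{definition}[\cite{BLN}]
The \emph{blocks} of $[T(d,r)]$ are the $r$-element intervals
\[
B_s\eqdef\{s(r-1)+1,\ldots,(s+1)(r-1)+1\},\qquad 0\le s\le d.
\]
A Tverberg type is \emph{colorful} if each of its parts has exactly one element in each block.
\end{definition}

Bukh, Loh and Nivasch conjectured that $\tv_{\mathcal I}$ is unavoidable for colorful $\mathcal I$, and that its negation is unavoidable for all other $\mathcal I$. Their main theorem confirms this for $d\le2$, and for certain types with $d=3,4$. P\'or~\cite{por} then proved the full conjecture (see also~\cite[Section~5]{BS}). To state his result, call a sequence \emph{$r$-colorful} if, for each of its $T(d,r)$-term subsequences, the Tverberg partitions are exactly the colorful types. P\'or's theorem says that every long enough sequence in strong general position has an $r$-colorful subsequence of any prescribed length $n\ge T(d,r)$.

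No explicit bound is stated in~\cite{por}. The proof applies Ramsey's theorem to tuples of sizes $3,4,\ldots,d+2$ in succession, so the standard estimates lead to a tower whose height is quadratic in $d$. This is so even for $n=T(d,r)$, where the top of the tower grows with $r$. We know of no better bound in the literature.

Let $R_{d,r}(n)$ be the least $N$ such that every sequence of $N$ points in general position in $\R^d$ has an $r$-colorful subsequence of length $n$. Our first result is that the conjecture of~\cite{BLN} already holds for sequences of linear length.

\begin{theorem}\label{thm_linear}
For each $d\ge1$ there is a constant $C$ such that $R_{d,r}(T(d,r))\le Cr$ for all $r\ge2$. In particular, in every sequence of $Cr$ points in general position in $\R^d$, the predicate $\tv_{\mathcal I}$ occurs for every colorful $\mathcal I$ with $r$ parts, and its negation occurs for every other $\mathcal I$ with $r$ parts.
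\end{theorem}

Since $T(d,r)\ge r$, this is optimal up to the constant. It follows that, for $n\ge Cr$, an $n$-point sequence in general position is $r$-colorful if and only if it is homogeneous for all the predicates $\tv_{\mathcal I}$ with $r$ parts. So $R_{d,r}$ is the Ramsey function of this family of predicates. Our main result determines its growth.

\begin{theorem}\label{thm_main}
For each $d\ge2$ there are constants $c,C>0$ such that, for all $r\ge3$ and $n\ge Cr$,
\[
\twr_{d+1}(cn/r)\le R_{d,r}(n)\le\twr_{d+1}(Cn).
\]
In particular, $R_{d,r}(n)=\twr_{d+1}(\Theta(n))$ for fixed $d\ge 2$ and $r\ge3$.
\end{theorem}

A sequence of at least $d+2$ points in general position is $2$-colorful exactly when it is orientation-homogeneous, so $R_{d,2}(n)=\twr_d(\Theta(n))$ by the results quoted above. Thus the tower gains one level when we pass from two parts to three, and none afterwards. In the plane, for instance, convex position costs $2^{\Theta(n)}$ points, whereas control of the Tverberg partitions into three parts costs $2^{2^{\Theta(n)}}$. When $r$ grows with $n$, the top entries of our two towers differ by a factor of order $r$, and we leave this gap open.

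\paragraph{Motivation.}
Any bound for P\'or's theorem passes to its applications. For example, Blagojevi\'c, Frick and Sadovek~\cite{BFS} recently deduced the affine admissible-prescribable conjecture from it, by exhibiting colorful types with prescribed part sizes. By Theorem~\ref{thm_linear}, their argument needs only $O_d(r)$ points.

\subsection{Proof strategy}

For the upper bounds we use, as P\'or does, sequences whose coordinates in a suitable basis grow at geometrically separated rates. We call them \emph{stretched}. P\'or finds their Tverberg partitions by locating the dominant monomials in Cramer's rule, after a further application of Ramsey's theorem. We use Helly's theorem and a separation argument instead. This needs only an amount of stretching that is independent of $r$, and it decides the intersection of arbitrary disjoint subsets (Lemma~\ref{lem_cut}).

To find a stretched subsequence, we pay one exponential to make the sequence converge rapidly to one of its terms, and then we project from that term. The thinning is in the style of Erd\H os and Rado~\cite{ER}, and projection from a late term is how Suk~\cite{suk} treats orientations. The new step is a choice of affine chart in which no affine function grows geometrically for long.

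Theorem~\ref{thm_linear} follows from a stretched subsequence of bounded length, by the counting argument familiar from positive-fraction Erd\H os--Szekeres theorems (see~\cite{BV,PV}).

The lower bound is a geometric form of the stepping-up method of Erd\H os and Hajnal (see~\cite{GRS}), which was adapted to semialgebraic predicates in~\cite{CFPSS,EMRS}. The extra exponential is gained in the plane. There the points are the leaves of one binary tree, and the \emph{levels} of that tree are the leaves of a second one. A single determinant inequality, forced by one colorful type with three parts, restricts a subsequence in both trees.

\subsection{Stretched sequences}

A \emph{form} is a linear functional on $\R^{d+1}$. Vectors in $\R^{d+1}$ are in general position if any $d+1$ or fewer of them are linearly independent.

\begin{definition}
Fix $q>1$. For forms $f,g$, we write $f\prec g$ on the vector sequence $v_1,\ldots,v_n$ if neither form vanishes at any $v_i$ and
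\[
\left|\frac{g(v_{i+1})}{f(v_{i+1})}\right|\ge q\left|\frac{g(v_i)}{f(v_i)}\right|\qquad\text{for $1\le i<n$.}
\]
The sequence is \emph{$q$-stretched} if $a_0\prec a_1\prec\cdots\prec a_d$ on it for some basis $a_0,\ldots,a_d$ of the space of forms.
\end{definition}

Up to signs and a change of basis, these are the \emph{pseudo-geometric} sequences of~\cite{por}. Their unavoidability is due to Rosenthal~\cite{rosenthal} for $d=1$ (see also~\cite{BM}), and to P\'or~\cite{por} for all $d$.

\paragraph{Our result.}
We obtain the optimal bound for this statement as well.

\begin{theorem}\label{thm_stretched}
For all $d\ge1$ and $q>1$ there is a constant $C$ such that every sequence of $\twr_{d+1}(Cn)$ vectors in general position in $\R^{d+1}$ has a $q$-stretched subsequence of length $n$.
\end{theorem}

For $d\ge2$ and $q>(d+1)^4$, only the constant can be improved, by Theorem~\ref{thm_main} and Corollary~\ref{cor_colorful} below.

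\subsection{Organization of the paper}

Section~\ref{sec_cut} describes the Tverberg partitions of a stretched sequence. Section~\ref{sec_upper} proves Theorem~\ref{thm_stretched} and the upper bound of Theorem~\ref{thm_main}. Theorem~\ref{thm_linear} is proved in Section~\ref{sec_linear}. Section~\ref{sec_lower} contains the lower bound, first for $d=2$ and then for $d\ge3$.

\section{Tverberg partitions of stretched sequences}\label{sec_cut}

\subsection{Some notation}

When a form is applied to a point $p\in\R^d$, we identify $p$ with the vector $(1,p)\in\R^{d+1}$. Forms are then the same as affine functions on $\R^d$. The relation $\prec$ is transitive, passes to subsequences, and is unchanged if the vectors are multiplied by nonzero scalars.

A point sequence is \emph{positively $q$-stretched} if the forms $a_0,\ldots,a_d$ can be chosen positive on all its terms. By the pigeonhole principle, a $q$-stretched sequence of length $2^{d+1}n$ has a positively $q$-stretched subsequence of length $n$.

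We recall a standard fact.

\begin{lemma}[Separation lemma]\label{lem_sep}
Let $K_1,\ldots,K_r\subset\R^d$ be nonempty compact convex sets with no common point. Then there are a nonempty set $J\subseteq[r]$ with $|J|\le d+1$ and affine functions $f_j$, $j\in J$, such that $\sum_{j\in J}f_j=0$ and $f_j>0$ on $K_j$.
\end{lemma}

\begin{proof}
Helly's theorem gives $J$ with $|J|\le d+1$ and $\bigcap_{j\in J}K_j=\emptyset$. So $\prod_{j\in J}K_j$ misses the diagonal of $(\R^d)^J$. Hence some linear functional $\sum_j g_j(x_j)$ vanishes on the diagonal and is positive on the product. The numbers $m_j\eqdef\min_{K_j}g_j$ have a positive average $m$, and we take $f_j\eqdef g_j-m_j+m$.
\end{proof}

\subsection{The cutting lemma}

Let $I_1,\ldots,I_r$ be disjoint nonempty subsets of $[n]$. A \emph{cutting} for them is a partition of $[n]$ into $d+1$ successive intervals $J_0,\ldots,J_d$, possibly empty, such that each $J_s$ is disjoint from at least one $I_j$.

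\begin{lemma}[Cutting lemma]\label{lem_cut}
Let $q>(d+1)^4$, and let $p_1,\ldots,p_n\in\R^d$ be positively $q$-stretched. Then the sets $K_j\eqdef\conv\{p_i:i\in I_j\}$, $j\in[r]$, have no common point if and only if a cutting exists.
\end{lemma}

\begin{proof}
Let $a_0\prec\cdots\prec a_d$ be the positive basis.

Suppose that $J_0,\ldots,J_d$ is a cutting. Choose positive multiples $\varphi_s$ of the $a_s$, one after another, so that $\varphi_s(p_i)/\varphi_{s-1}(p_i)$ is at most $q^{-1/2}$ for $i\in J_0\cup\cdots\cup J_{s-1}$ and at least $q^{1/2}$ for all other $i$. If $i\in J_{s'}$ and $s\ne s'$, then $\varphi_s(p_i)\le q^{-1/2}\varphi_{s'}(p_i)$. Therefore, with $\varphi\eqdef\sum_s\varphi_s$,
\[
\varphi_s(p_i)\le q^{-1/2}\varphi(p_i)\qquad\text{whenever $i\notin J_s$.}
\]
A point $x\in\bigcap K_j$ would be, for each $s$, a convex combination of points $p_i$ with $i\notin J_s$. Summing over $s$ would give $0<\varphi(x)\le(d+1)q^{-1/2}\varphi(x)$, which is impossible.

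Conversely, suppose $\bigcap K_j=\emptyset$. Take $J$ and $f_j=\sum_sc_{js}a_s$ from Lemma~\ref{lem_sep}, and put $c_s\eqdef\max_{j\in J}|c_{js}|$. Since $\sum_jc_{js}=0$ and $|J|\le d+1$, for each $s$ there is $j_s\in J$ with $c_{j_s,s}\le-c_s/d$. Let
\[
\varphi_s\eqdef c_sa_s,\qquad \mu_i\eqdef\max_s\varphi_s(p_i)>0,\qquad \kappa\eqdef(d+1)^{-2}.
\]
Call $s$ \emph{active} at $i$ if $\varphi_s(p_i)\ge\kappa\mu_i$.

If $i\in I_j$ with $j\in J$, then some $s$ active at $i$ has $j_s\ne j$. Indeed, otherwise $f_j(p_i)\le-\mu_i/d+d\kappa\mu_i<0$. Let $s(i)$ be such an $s$. For the remaining $i\in[n]$, let $s(i)$ be any index active at $i$.

The function $s(i)$ is nondecreasing. For if $i<i'$ and $s\eqdef s(i)>s'\eqdef s(i')$, then $c_s,c_{s'}>0$ and
\[
\frac1\kappa\ge\frac{\varphi_s(p_{i'})}{\varphi_{s'}(p_{i'})}\ge q\,\frac{\varphi_s(p_i)}{\varphi_{s'}(p_i)}\ge q\kappa,
\]
contrary to the choice of $q$. So the sets $J_s\eqdef\{i:s(i)=s\}$ are successive intervals, and $J_s$ is disjoint from $I_{j_s}$.
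\end{proof}

\begin{corollary}\label{cor_colorful}
If $q>(d+1)^4$, then a positively $q$-stretched point sequence in $\R^d$ is $r$-colorful for every $r\ge2$.
\end{corollary}

\begin{proof}
We must show that a Tverberg type has a cutting if and only if it is not colorful. If it is colorful, then no interval of a cutting can contain a block. By induction on $s$, this gives $J_0\cup\cdots\cup J_s\subseteq[(s+1)(r-1)]$, so $T(d,r)$ is not covered. If it is not colorful, then some block $B_s$ misses a part. Take $J_s\eqdef B_s$, and divide the remaining integers into $d$ intervals of $r-1$ elements each.
\end{proof}

\section{Proof of the upper bound}\label{sec_upper}

In this section we prove Theorem~\ref{thm_stretched}. Together with Corollary~\ref{cor_colorful}, it gives the upper bound of Theorem~\ref{thm_main}, with one subsequence that works for all $r$ at once. Constants here may depend on $d$ and $q$. Increasing $q$ only strengthens the theorem, so we assume $q\ge(d+2)!$.

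\subsection{The case \texorpdfstring{$\boldsymbol{d=1}$}{d=1}}

This case is Rosenthal's lemma with an exponential bound. We include a proof for completeness.

Let $g\eqdef\lceil\log_2q\rceil+1$ and $k\eqdef2gn$, and consider $4^{k+1}$ vectors $v_i\in\R^2$ in general position. Choose a basis $w,f$ of forms with all $w(v_i)\ne0$. The numbers $f(v_i)/w(v_i)$ are distinct, so by~\cite{ES} they have a monotone subsequence $S_0$ of length $2^{k+1}$.

For $i<k$, bisect the interval $\conv S_i$, and let $S_{i+1}$ consist of the numbers of $S_i$ in a most populated closed half. The lengths $\ell_i$ of the intervals $\conv S_i$ are positive and satisfy $\ell_{i+1}\le\ell_i/2$. Fix $z\in S_k$, and let $x_i\in S_i$ be farthest from $z$. Then $\ell_i/2\le|x_i-z|\le\ell_i$, and so $|x_{i+g}-z|\le|x_i-z|/q$.

At least $n$ of the numbers $x_0,x_g,\ldots,x_{2gn}$ lie on the same side of $z$. As $S_0$ is monotone, they appear in it in order of increasing or decreasing distance from $z$. On the corresponding vectors we have $w\prec f-zw$ or $f-zw\prec w$.

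\subsection{The convergence lemma}

\begin{lemma}\label{lem_indep}
No $d+2$ forms satisfy $w_0\prec\cdots\prec w_{d+1}$ on a sequence of $d+2$ vectors in $\R^{d+1}$.
\end{lemma}

\begin{proof}
Expand the determinant of the matrix $(w_s(v_i))$ over permutations. Undoing an inversion multiplies the absolute value of a term by at least $q$. Since $q\ge(d+2)!$, the diagonal term outweighs all the others together. So the forms would be linearly independent.
\end{proof}

\begin{lemma}[Convergence lemma]\label{lem_conv}
There is a constant $C$ such that the following holds for all $M\ge2$. Every sequence of at least $2^{M^C}$ vectors in general position in $\R^{d+1}$ has a subsequence $y_1,\ldots,y_M,z$ for which there is a form $w$, nonzero at all these vectors, such that
\begin{equation}\label{eq_conv}
\left|\frac{f(y_j)}{w(y_j)}\right|\le\frac1q\,\max_{0\le t\le d}\left|\frac{f(y_{i_t})}{w(y_{i_t})}\right|
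\end{equation}
for all $i_0<\cdots<i_d<j$ and all forms $f$ with $f(z)=0$.
\end{lemma}

\begin{proof}
Let $E\eqdef C_1M^{d+1}$, where $C_1$ is a large integer constant. Put $L_{d+1}\eqdef d+2$ and $L_k\eqdef L_{k+1}^E$ for $k=d,\ldots,0$. Then $L_0\le2^{M^C}$ for a suitable $C$.

\medskip\noindent\emph{Step 1: choosing the chart.}
Let $k\le d+1$ be the largest integer for which some subsequence $S$ of length $L_k$ admits forms $w_0\prec\cdots\prec w_k$. The value $k=0$ is possible, since it only asks for a form that vanishes at no term. By Lemma~\ref{lem_indep} we have $k\le d$. Put $w\eqdef w_k$ and $L\eqdef L_{k+1}$, so that $|S|=L^E$. Rescale the vectors so that $w=1$ on $S$; this does not affect (\ref{eq_conv}). By the maximality of $k$, there is no form $f$ with $w\prec f$ on $L$ terms of $S$.

Call $f$ \emph{tame} on a subsequence if $|f(y')|\le q|f(y)|$ whenever $y$ precedes $y'$ in it. We claim:
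\begin{quote}
If $f$ has no zero on $S'\subseteq S$, then $f$ is tame on a subsequence of $S'$ of length at least $|S'|/L$.
\end{quote}
To see this, label each $y\in S'$ by the greatest length of a subsequence of $S'$ that ends at $y$ and on which $w\prec f$. There are fewer than $L$ labels, and $f$ is tame on the terms with any one label.

\medskip\noindent\emph{Step 2: choosing the subsequence.}
For each nonempty $A\subset S$ with $|A|\le d$, general position lets us fix a form $f_A$ that vanishes on $A$ and nowhere else on $S$. Let $f_\emptyset\eqdef w$ and $\eps\eqdef1/\bigl((d+1)q(1+q)^d\bigr)$.

Start with $S_0\eqdef S$. For $i=1,\ldots,M$, let $y_i$ be the first term of $S_{i-1}$, and choose $S_i\subseteq S_{i-1}\setminus\{y_i\}$ so that:
\begin{itemize}
\item[(a)] $f_A$ is tame on $S_i$, for all $A\subseteq\{y_1,\ldots,y_i\}$ with $|A|\le d$;
\item[(b)] $|f_A(y)-f_A(y')|\le\eps|f_A(y_i)|$ for all $y,y'\in S_i$ and all $A\subseteq\{y_1,\ldots,y_{i-1}\}$ with $|A|\le d$.
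\end{itemize}
We treat the sets $A$, of which there are at most $(d+1)M^d$, one at a time. By Step~1, each instance of (a) shrinks the sequence by a factor of at most $L$. In (b), the form $f_A$ is already tame on $S_{i-1}$, so $f_A(y)/f_A(y_i)\in[-q,q]$ there. Hence each instance of (b) costs a factor of at most $K\eqdef\lceil2q/\eps\rceil$. Removing $y_i$ costs a factor of at most $2$, as long as two terms remain. The total loss is thus at most $(2LK)^{(d+1)M^{d+1}}$, which is at most $L^E/2$ if $C_1$ is large enough. So the process can be completed, and we pick $z\in S_M$.

\medskip\noindent\emph{Step 3: verifying (\ref{eq_conv}).}
Write $x_t\eqdef y_{i_t}$ and $\mu\eqdef\max_t|f(x_t)|$. For $0\le t\le d$, let $g_t$ be the multiple of $f_{\{x_0,\ldots,x_{t-1}\}}$ with $g_t(x_t)=1$. Then $g_t(x_s)=0$ for $s<t$, and $|g_t(x_s)|\le q$ for $s>t$ by (a). So $g_0,\ldots,g_d$ is a basis of the forms. Writing $f=\sum_tc_tg_t$ and evaluating at $x_s$, we get $|c_s|\le\mu+q\sum_{t<s}|c_t|$. By induction, $|c_s|\le(1+q)^s\mu$.

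Both $y_j$ and $z$ belong to every $S_{i_t}$, so (b) gives $|g_t(y_j)-g_t(z)|\le\eps$. Therefore
\[
|f(y_j)|=|f(y_j)-f(z)|\le(d+1)(1+q)^d\eps\mu=\mu/q.\qedhere
\]
\end{proof}

\subsection{Central projection}

\begin{proof}[Proof of Theorem~\ref{thm_stretched}]
We use induction on $d$, the case $d=1$ being done. Let $d\ge2$. By the inductive hypothesis there is an integer $M\le\twr_d(O(n))$ such that every sequence of $M$ vectors in general position in $\R^d$ has a $q$-stretched subsequence of length $(d+1)n$. Since $d\ge2$, we have $2^{M^C}\le\twr_{d+1}(O(n))$. So Lemma~\ref{lem_conv} provides $y_1,\ldots,y_M,z$ and $w$.

The images of the $y_i$ in $\R^{d+1}/\R z$ are in general position. Hence there are $(d+1)n$ of the $y_i$ on which $a_0\prec\cdots\prec a_{d-1}$, where $a_0,\ldots,a_{d-1}$ is a basis of the forms that vanish at $z$. Split these terms into $n$ successive groups of $d+1$, and keep from each group a term that maximizes $|a_{d-1}/w|$. By (\ref{eq_conv}), the value of $|a_{d-1}/w|$ drops by a factor of at least $q$ from each kept term to the next. So $a_{d-1}\prec w$ on the kept terms. Finally, $a_0,\ldots,a_{d-1},w$ is a basis, because $w(z)\ne0$.
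\end{proof}

\section{Linearly many points suffice}\label{sec_linear}

In this section we prove Theorem~\ref{thm_linear}. All implied constants depend only on $d$.

\subsection{A model configuration}

Let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$. For $1\le s\le d$, let $b_s$ be the common element of the blocks $B_{s-1}$ and $B_s$. The \emph{model vector} of $i\in[T(d,r)]$ is
\[
m_i\eqdef\sum_{s\,:\,i\in B_s}e_s.
\]
Thus $m_{b_s}=e_{s-1}+e_s$, and $m_i=e_s$ if $B_s$ is the only block containing $i$.

\begin{lemma}[Model lemma]\label{lem_model}
There is $\eps=\eps(d)>0$ with the following property. Let $p_1,\ldots,p_{T(d,r)}\in\R^d$. Suppose that, for some invertible linear map $\Psi$ of $\R^{d+1}$, each $\Psi(1,p_i)$ has a positive multiple $v_i$ with $\|v_i-m_i\|_\infty\le\eps$. Then the Tverberg partitions of the sequence are exactly the colorful types.
\end{lemma}

\begin{proof}
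First consider a Tverberg partition $\{I_1,\ldots,I_r\}$. There is a vector $x=(x_0,\ldots,x_d)$ with $\|x\|_\infty=1$ such that, for each $j$, we have $x=\sum_{i\in I_j}\lambda_iv_i$ with $\lambda_i\ge0$. Every $v_i$ has coordinate sum at least $1/2$, so $\sum_{i\in I_j}\lambda_i=O(1)$. Hence
\begin{equation}\label{eq_model}
x_s=\sum_{i\in I_j\cap B_s}\lambda_i+O(\eps)\qquad\text{for all $j$ and $s$.}
\end{equation}
For $s\ge1$, some part misses the $(r-1)$-element set $B_s\setminus\{b_s\}$. Applying (\ref{eq_model}) to that part gives $x_s\le x_{s-1}+O(\eps)$. The set $B_{s-1}\setminus\{b_s\}$ gives $x_{s-1}\le x_s+O(\eps)$ in the same way. Since also $x_s\ge-O(\eps)$ and $\|x\|_\infty=1$, all coordinates of $x$ are $1-O(\eps)$. By (\ref{eq_model}), every part meets every block, so the type is colorful.

Now suppose that a colorful type is not a Tverberg partition. Lemma~\ref{lem_sep} gives forms $f_j=(c_{j0},\ldots,c_{jd})$, $j\in J$, with $|J|\le d+1$ and $\sum_jf_j=0$, such that $f_j(v_i)>0$ for $i\in I_j$. Normalize them so that $\max|c_{js}|=1$. Then $f_j(m_i)\ge-O(\eps)$ for $i\in I_j$.

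The model vectors of each part add up to $(1,\ldots,1)$. So the numbers $f_j(m_i)$ with $j\in J$ and $i\in I_j$ have sum zero. There are at most $(d+1)^2$ of them, and therefore each is $O(\eps)$.

We show by induction on $s$ that $c_{js}=O(\eps)$ for all $j\in J$. Let $i$ be the element of $I_j\cap B_s$. If $m_i=e_s$, the claim is immediate. If $m_i=e_{s-1}+e_s$, it follows from the inductive hypothesis. The remaining case $i=b_{s+1}$ arises for at most one $j$, and there the claim follows from $\sum_jc_{js}=0$. For small $\eps$ this contradicts the normalization.
\end{proof}

\subsection{Counting stretched subsequences}

\begin{proof}[Proof of Theorem~\ref{thm_linear}]
Let $q=q(d)$ be large. By Theorem~\ref{thm_stretched}, there is $N_0=N_0(d)$ such that any $N_0$ points in general position contain a positively $q$-stretched subsequence of length $3d+2$. We write such a subsequence as
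\begin{equation}\label{eq_tuple}
x_0,\ y_0,\ u_1,\ x_1,\ y_1,\ u_2,\ \ldots,\ u_d,\ x_d,\ y_d,
\end{equation}
and we call the points $x_s$ and $u_s$ its \emph{frame}.

Let $P$ be a sequence of $N\ge N_0$ points in general position. By double counting, $P$ has at least $\binom N{3d+2}/\binom{N_0}{3d+2}\ge\gamma N^{3d+2}$ such subsequences, where $\gamma=\gamma(d)>0$. So some frame is shared by at least $\gamma N^{d+1}$ of them. Fix this frame, and let $Y_s$ be the set of points that appear as $y_s$ with it. Then $\prod_s|Y_s|\ge\gamma N^{d+1}$, and hence $|Y_s|\ge\gamma N$ for every $s$.

Consider one subsequence (\ref{eq_tuple}) with this frame. Scale its positive basis to $\varphi_0\prec\cdots\prec\varphi_d$ with $\varphi_{s-1}(u_s)=\varphi_s(u_s)$ for all $s$, and let $\Phi\eqdef(\varphi_0,\ldots,\varphi_d)$. Up to positive factors, $\Phi$ sends $x_s$ and $y_s$ to $e_s+O(1/q)$, and sends $u_s$ to $e_{s-1}+e_s+O(1/q)$. Follow $\Phi$ by a matrix $I+O(1/q)$ that moves the image of each $x_s$ onto the ray of $e_s$, and then by a suitable diagonal matrix $I+O(1/q)$. This gives an invertible map $\Psi$ that satisfies the same estimates and also has two exact properties:
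\begin{itemize}
\item $\Psi$ sends each $x_s$ to a positive multiple of $e_s$;
\item coordinates $s-1$ and $s$ of the image of each $u_s$ are equal and positive.
\end{itemize}
These two properties determine $\Psi$ up to a positive scalar, and they involve only the frame. So one map $\Psi$ sends \emph{every} point of $Y_s$ to a positive multiple of $e_s+O(1/q)$.

If $N\ge r/\gamma$, take $u_1,\ldots,u_d$ together with $r-1$ points from each of $Y_0$ and $Y_d$, and $r-2$ points from each other $Y_s$. These form a subsequence of $P$ of length $T(d,r)$ in which $u_s$ has position $b_s$. For large $q$, Lemma~\ref{lem_model} applies to it.
\end{proof}

\section{Proof of the lower bound}\label{sec_lower}

We will use only a weak consequence of being $r$-colorful.

\begin{definition}
A point sequence in $\R^d$ is \emph{saturated} if, for $r=2$ and $r=3$, every colorful type with $r$ parts is a Tverberg partition of every $T(d,r)$-term subsequence.
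\end{definition}

This property is preserved by passing to subsequences, by reversing the order, and by affine maps.

\begin{proposition}\label{prop_lower}
For each $d\ge2$ there is an integer $K_d$ such that, for every integer $h\ge1$, some sequence of $\twr_{d+1}(h)$ points in general position in $\R^d$ has no saturated subsequence of length $K_dh$.
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_main}]
Let $P$ be an $r$-colorful sequence of length $n$, where $r\ge3$, and let $P'$ consist of its terms in positions $1,r,2r-1,\ldots$. We claim that $P'$ is saturated. Consider a colorful type with $r'\in\{2,3\}$ parts on a subsequence of $P'$. Between the first two points of each block lie at least $r-2$ terms of $P$. Insert $r-r'$ of them into the block, one for each of $r-r'$ new parts. The result is a colorful type with $r$ parts on a subsequence of $P$. Its convex hulls have a common point, and so do the original $r'$ hulls.

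Since $|P'|\ge n/r$, Proposition~\ref{prop_lower} gives $R_{d,r}(n)>\twr_{d+1}(\lfloor n/(K_dr)\rfloor)$ for $n\ge K_dr$.
\end{proof}

\subsection{A determinant inequality}

For a set $A$ of $d+1$ points in $\R^d$, let $[A]$ be the absolute value of the determinant with columns $(1,p)$, $p\in A$. The next lemma is a weak $d$-dimensional relative of the six-point predicate of~\cite{BLN}.

\begin{lemma}\label{lem_ineq}
Let $d\ge2$, and let
\begin{equation}\label{eq_pattern}
z_0,\ y_0,\ y_1,\ z_1,\ y_2,\ z_2,\ y_3,\ \ldots,\ z_d,\ y_{d+1}
\end{equation}
be a saturated sequence of $2d+3$ points in general position. Put $Y\eqdef\{y_0,\ldots,y_{d+1}\}$ and $Z\eqdef\{z_i:i\ne2\}$. Then
\begin{equation}\label{eq_ineq}
[Y\setminus\{y_2\}]\cdot[Z\cup\{y_2\}]\ \ge\ [Y\setminus\{y_0\}]\cdot[Z\cup\{y_0\}].
\end{equation}
\end{lemma}

\begin{proof}
The affine dependence among $d+2$ points in general position is unique up to scaling. Its coefficients are their $(d+1)$-point determinants, taken with alternating signs. The colorful type with two parts is the alternating partition, so within any $d+2$ terms these determinants all have the same sign. By exchanging one point at a time, we see that all $(d+1)$-term subsequences have the same orientation.

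The even-indexed $y_i$, the odd-indexed $y_i$, and the $z_i$ form a colorful type with three parts. The common point $x$ of the three hulls is the Radon point of $Y$. So it is the convex combination of the even-indexed $y_i$ with weights proportional to $[Y\setminus\{y_i\}]$.

Let $f$ be the affine function that vanishes on $Z$, is positive at $z_2$, and satisfies $|f(p)|=[Z\cup\{p\}]$. Then $f(x)\ge0$, because $x\in\conv\{z_0,\ldots,z_d\}$. As all orientations agree, the sign of $f$ along the sequence changes exactly when we pass a point of $Z$. Hence $f(y_2)>0$, while $f(y_i)<0$ for every other even $i$. It follows that $[Y\setminus\{y_2\}]\,f(y_2)+[Y\setminus\{y_0\}]\,f(y_0)\ge0$.
\end{proof}

\subsection{The two-peak lemma}

Order $\{0,1\}^m$ lexicographically, and view its elements as the leaves of a binary tree. For $\alpha\ne\beta$, let $\delta(\alpha,\beta)\in[m]$ be the first position in which they differ. For $\alpha<\beta<\gamma$ we have
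\begin{equation}\label{eq_delta}
\delta(\alpha,\beta)\ne\delta(\beta,\gamma),\qquad\delta(\alpha,\gamma)=\min\{\delta(\alpha,\beta),\delta(\beta,\gamma)\}.
\end{equation}
The \emph{levels} of a sequence $\alpha_1<\cdots<\alpha_n$ are the numbers $\delta(\alpha_i,\alpha_{i+1})$, in order. A \emph{peak} of a sequence of numbers is a term that has two neighbors and exceeds both. If adjacent terms are distinct and there is no peak, then the sequence consists of a decreasing run followed by an increasing run, either of which may be empty.

Both of our constructions consist of points $p_\alpha\in\R^d$, $\alpha\in\{0,1\}^m$, that depend on a parameter $t\to0^+$. Asymptotic notation now refers to this limit, with everything else fixed, and $A\asymp B$ means that $A/B$ stays between two positive constants. In each construction there will be numbers $X_1<\cdots<X_{m+1}$ such that, whenever $\alpha_0<\cdots<\alpha_d$ have levels $\delta_1,\ldots,\delta_d$,
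\begin{equation}\label{eq_order}
[\{p_{\alpha_0},\ldots,p_{\alpha_d}\}]\asymp t^{X_{\delta_1}+\cdots+X_{\delta_d}+\sigma}.
\end{equation}
For $d\ge3$ we will have $\sigma=0$. For $d=2$ we will have $\sigma=\sigma(\delta_1,\delta_2)$, where
\begin{equation}\label{eq_sigma}
0\le\sigma(k,l)=\sigma(l,k)<X_{l+1}-X_l\qquad\text{for $k<l$.}
\end{equation}
In particular, the points are in general position for small $t$.

Call a subsequence of $\{0,1\}^m$ \emph{persistent} if the corresponding points are saturated for arbitrarily small values of $t$. There are finitely many subsequences, so for small enough $t$ every saturated subsequence is persistent. It therefore suffices to bound the length of the persistent ones. We use the same name for a point and for its string.

\begin{lemma}[Two-peak lemma]\label{lem_peaks}
Assume (\ref{eq_order}), with $\sigma$ as described. Then the levels of a persistent sequence of length $n$ contain a strictly monotone run of at least $(n-2d+1)/4$ consecutive terms.
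\end{lemma}

\begin{proof}
Set aside the last $2d-2$ points. We show that the $n-2d+1$ levels of the rest have at most one peak. They then split into at most four monotone runs.

Suppose there are two peaks. Let $y_0,y_1$ be the consecutive points that give the first, and $z_1,y_2$ those that give the second. Let $z_0$ be the predecessor of $y_0$, and let $z_2,y_3,\ldots,y_{d+1}$ be the $2d-2$ points following $y_2$. This is a sequence of the form (\ref{eq_pattern}). Let $\delta_1,\ldots,\delta_5$ be the levels of $z_0,y_0,y_1,z_1,y_2,y_3$. By (\ref{eq_delta}),
\[
\delta_2>l\eqdef\max\{\delta_1,\delta_3\},\qquad\delta_4>l'\eqdef\max\{\delta_3,\delta_5\}.
\]
The four sets in (\ref{eq_ineq}) have the following first two levels:
\[
\begin{array}{ll@{\qquad\qquad}ll}
Y\setminus\{y_2\}:&\delta_2,\ \min\{\delta_3,\delta_5\};&Y\setminus\{y_0\}:&\delta_3,\ \delta_5;\\[2pt]
Z\cup\{y_2\}:&\min\{\delta_1,\delta_3\},\ \delta_4;&Z\cup\{y_0\}:&\delta_1,\ \delta_3.
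\end{array}
\]
For $d\ge3$, the remaining levels of the two sets in each row coincide. In the second row this uses $\delta(z_1,z_3)=\delta(y_2,z_3)$, which holds because $\delta(y_2,z_3)\le\delta_5<\delta_4$.

By (\ref{eq_order}), the exponent of $t$ on the left of (\ref{eq_ineq}) exceeds the exponent on the right by at least
\[
(X_{\delta_2}-X_l-\sigma')+(X_{\delta_4}-X_{l'}-\sigma'').
\]
Here $\sigma'=\sigma''=0$ if $d\ge3$, while $\sigma'=\sigma(\delta_1,\delta_3)$ and $\sigma''=\sigma(\delta_3,\delta_5)$ if $d=2$. Both terms are positive, by (\ref{eq_sigma}) in the planar case. So (\ref{eq_ineq}) fails for all small $t$, which contradicts persistence.
\end{proof}

\subsection{The case \texorpdfstring{$\boldsymbol{d=2}$}{d=2}}

\paragraph{The construction.}
Let $m\eqdef2^h$ and $b\eqdef4h+1$. Regard $1,\ldots,m$ as the leaves, from left to right, of a second binary tree, of height $h$. For $k<l$, consider the lowest common ancestor of the leaves $k$ and $l$. Let $\eta(k,l)\in[h]$ be its depth, where the root has depth $1$, and let $\lambda(k,l)\ge l$ be the last leaf below it. The function $\eta$ obeys the rules (\ref{eq_delta}). Define
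\[
\sigma(k,l)\eqdef4\,\eta(k,l)\,b^{\,m-\lambda(k,l)},\qquad X_1\eqdef0,\qquad X_{l+1}\eqdef X_l+b^{\,m-l+1},
\]
and extend $\sigma$ symmetrically. Since $\sigma(k,l)\le4h\,b^{\,m-l}$, condition (\ref{eq_sigma}) holds. The slopes and the points are
\[
s_k\eqdef\sum_{i<k}t^{\sigma(i,i+1)},\qquad p_\alpha\eqdef\sum_{k=1}^m\alpha_k\,t^{X_k}\,(1,s_k)\in\R^2.
\]
There are $2^m=\twr_3(h)$ points.

\paragraph{Verifying (\ref{eq_order}).}
The value $\sigma(k,l)$ depends only on the common ancestor, and it increases when that node is replaced by a descendant. Among the pairs $(i,i+1)$ with $k\le i<l$, one has the same ancestor as $(k,l)$, and the others have descendants of it. Hence $s_l-s_k\asymp t^{\sigma(k,l)}$.

Let $\alpha<\beta<\gamma$ have the levels $k<l$, in either order. The determinant of $p_\beta-p_\alpha$ and $p_\gamma-p_\beta$ expands into terms $\pm t^{X_i+X_j}(s_j-s_i)$ with $i\ge k$ and $j\ge l$. The term with $(i,j)=(k,l)$ appears exactly once, and it has order $t^{X_k+X_l+\sigma(k,l)}$. The differences $X_{i+1}-X_i$ decrease with $i$, so every other term is $O(t^{X_k+X_{l+1}})$. By (\ref{eq_sigma}) these terms are negligible, and (\ref{eq_order}) follows.

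\paragraph{Monotone runs are short.}

\begin{lemma}\label{lem_run}
A persistent sequence whose levels are strictly monotone has at most $2h+3$ levels.
\end{lemma}

\begin{proof}
Complementing all strings reverses their order, preserves $\delta$, and acts on the points as a reflection in a point. So we may assume that the levels increase, say $k_1<\cdots<k_\ell$. The numbers $\eta(k_i,k_{i+1})$, $1\le i\le\ell-3$, lie in $[h]$, and adjacent ones are distinct. If they have no peak, then $\ell-3\le2h$, as required.

Suppose that there is a peak. After discarding initial points, we may assume that it is $\eta(k_2,k_3)$. Then $\ell\ge6$, and we name the first seven points as in (\ref{eq_pattern}). The four triples in (\ref{eq_ineq}) have the following levels:
\[
y_0y_1y_3:\ k_2,k_3;\qquad z_0z_1y_2:\ k_1,k_4;\qquad y_1y_2y_3:\ k_3,k_5;\qquad z_0y_0z_1:\ k_1,k_2.
\]
So the exponent of $t$ on the left of (\ref{eq_ineq}), minus the exponent on the right, equals
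\begin{equation}\label{eq_diff}
\bigl(\sigma(k_2,k_3)-\sigma(k_1,k_2)\bigr)+\sigma(k_1,k_4)-\sigma(k_3,k_5)-(X_{k_5}-X_{k_4}).
\end{equation}
Put $\lambda\eqdef\lambda(k_2,k_3)$ and $\theta\eqdef b^{\,m-\lambda}$. Because $\eta(k_1,k_2)<\eta(k_2,k_3)$, the common ancestor of $k_1,k_2$ lies strictly above that of $k_2,k_3$. Thus $\lambda(k_1,k_2)\ge\lambda$, and
\[
\sigma(k_2,k_3)-\sigma(k_1,k_2)\ge4\theta.
\]
Because $\eta(k_3,k_4)<\eta(k_2,k_3)$, we have $k_5>k_4>\lambda$. Thus
\[
\sigma(k_3,k_5)\le4h\,b^{\,m-\lambda-1}<\theta,\qquad X_{k_5}-X_{k_4}<2b^{\,m-k_4+1}\le2\theta.
\]
So (\ref{eq_diff}) is positive, and (\ref{eq_ineq}) fails for all small $t$. This contradicts persistence.
\end{proof}

By Lemmas~\ref{lem_peaks} and~\ref{lem_run}, the length $n$ of a persistent sequence satisfies $n-3\le4(2h+3)$. This proves Proposition~\ref{prop_lower} for $d=2$, with $K_2=24$.

\subsection{The case \texorpdfstring{$\boldsymbol{d\ge3}$}{d>=3}}

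The next lemma completes the proof of Proposition~\ref{prop_lower} by induction on $d$, with $K_d\eqdef4K_{d-1}+2d$.

\begin{lemma}[Stepping-up lemma]
Let $d\ge3$. Suppose that $\overline p_1,\ldots,\overline p_m\in\R^{d-1}$ has no saturated subsequence of length $n$. Then some sequence of $2^m$ points in general position in $\R^d$ has no saturated subsequence of length $4n+2d$.
\end{lemma}

\begin{proof}
A \emph{node of level $k$}, for $k\in[m]$, is a binary string of length $k-1$. For each node $\nu$ of level $k$, choose a point $\overline p_\nu$ near $\overline p_k$, so that all the chosen points are in general position. Having no common point is an open condition on a family of polytopes. So, if the perturbations are small enough, no $n$ nodes of strictly increasing levels give a saturated sequence.

Put $u_\nu\eqdef(1,\overline p_\nu)\in\R^d$, and define
\[
p_\alpha\eqdef\sum_{k=1}^m\alpha_k\,t^k\,u_{\alpha_1\cdots\alpha_{k-1}}.
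\]
If $\alpha<\beta$ have longest common prefix $\nu$, then
\begin{equation}\label{eq_step}
p_\beta-p_\alpha=t^{\delta(\alpha,\beta)}\bigl(u_\nu+O(t)\bigr).
\end{equation}
In an increasing sequence of strings, different consecutive pairs have different longest common prefixes. Moreover, any $d$ of the $u_\nu$ are linearly independent. Hence (\ref{eq_order}) holds with $X_k=k$ and $\sigma=0$. By Lemma~\ref{lem_peaks}, it remains to show that a persistent sequence with strictly monotone levels has at most $n$ levels.

Let $y_1,\ldots,y_{\ell+1}$ be such a sequence. Relation (\ref{eq_step}) is preserved if we reverse the order and negate all points, so we may assume that the levels $k_1,\ldots,k_\ell$ increase. Let $\nu_i$ be the longest common prefix of $y_i$ and $y_{i+1}$. It is also the longest common prefix of $y_i$ and $y_{\ell+1}$, so
\begin{equation}\label{eq_limit}
y_{\ell+1}-y_i=t^{k_i}\bigl(u_{\nu_i}+O(t)\bigr)\qquad\text{for $i\le\ell$.}
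\end{equation}
We claim that $\overline p_{\nu_1},\ldots,\overline p_{\nu_{\ell-1}}$ is saturated. This gives $\ell-1<n$, as required.

Let $r\in\{2,3\}$, and let $I_1,\ldots,I_r$ be a colorful type for dimension $d-1$, placed on a subset of $[\ell-1]$. Say that its largest index $i^*$ belongs to $I_1$. Add $\ell$ to $I_2$ and, if $r=3$, add $\ell+1$ to $I_3$. This gives a colorful type for dimension $d$. So for arbitrarily small $t$, the corresponding hulls of the $y_i$ have a common point $x$.

Put $\xi\eqdef y_{\ell+1}-x$. Since $x\in\conv\{y_i:i\in I_1\}$, relation (\ref{eq_limit}) shows that the first coordinate of $\xi$ satisfies $\xi_1\ge t^{k_{i^*}}/2$. The added points are within $O(t^{k_{i^*}+1})$ of $y_{\ell+1}$. Hence, for each of the original parts $I_j$,
\[
\xi/\xi_1=\sum_{i\in I_j}\mu_i\bigl(u_{\nu_i}+O(t)\bigr)+O(t)\qquad\text{with all $\mu_i\ge0$.}
\]
Comparing first coordinates gives $\sum_{i\in I_j}\mu_i=1+O(t)$. So $\xi/\xi_1$ is within $O(t)$ of each of the fixed compact sets $\conv\{u_{\nu_i}:i\in I_j\}$. Letting $t\to0$, we conclude that these sets have a common point, and so do the sets $\conv\{\overline p_{\nu_i}:i\in I_j\}$. This proves the claim.
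\end{proof}

\end{document}
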